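\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
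\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}

\title[Equidistribution of isogeny spaces]{Equidistribution of isogeny spaces between supersingular Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a supersingular Drinfeld $\F_q[T]$-module of rank $r\ge 2$. We determine how the successive minima of $\Hom(\phi,\psi)$, and hence the dimensions of all spaces of isogenies of bounded degree, are distributed as $\psi$ varies over the supersingular modules. They follow an explicit universal law, up to an error between $q^{-C(n+1)}$ and $q^{C-n/C}$. Here $C$ depends only on $r$, and $n$ is the least degree of an endomorphism of $\phi$ outside $\F_q[T]$; in rank $2$, isogenies from the Frobenius twist of $\phi$ must be counted too. It follows that every admissible multiset of minima in a window of linear size occurs. The proof is an equidistribution theorem with polynomial rate for closed orbits of $\SL_r$ in the space of lattices of rank $r^2$, valid in every characteristic and uniform in $q$. For $r=2$ and $q$ odd we determine exactly which multisets occur, outside a logarithmic boundary range which disappears for large $q$.
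\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and main results}
Let $\fp$ be a prime of $A=\F_q[T]$ of degree $d$. Let $\cS$ be the set of isomorphism classes of supersingular Drinfeld modules of rank $r\ge2$ over $\overline{\F}_\fp$, and put $N=r^2$. Motivated by rank-metric codes, Micheli and Papikian \cite{MP} asked for the dimension of
\[
\cM_s(\phi,\psi)=\{u\in\Hom(\phi,\psi):\deg_\tau u\le s\},\qquad \phi,\psi\in\cS,
\]
and for the way it depends on the pair $(\phi,\psi)$. They expressed it through the successive minima $\be(\phi,\psi)=(e_1\le\dots\le e_N)$ of the $A$-lattice $\Hom(\phi,\psi)$:
\begin{equation}\label{eqDim}
\dim_{\F_q}\cM_s(\phi,\psi)=\sum_{i=1}^N\max\Bigl(0,\Bigl\lfloor\frac{s-e_i}{r}\Bigr\rfloor+1\Bigr).
\end{equation}
Call a multiset of $N$ integers a \emph{type} if its mean is $(r-1)d/2$ and it meets each class modulo $r$ exactly $r$ times. By \cite[Props.~3.3, 3.4]{MP}, $\be(\phi,\psi)$ is a type, so \eqref{eqDim} does not depend on the pair once $s$ is large. For $r=2$ they also proved that $e_4\le d$, and they conjectured the bound $e_N\le (r-1)d$ in general.

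For smaller $s$ the dimension does depend on the pair. Which types occur is left open in \cite[Rem.~3.15]{MP}, and this is the subject of the present paper. We determine their frequencies in every rank, even when $\phi$ is held fixed.

Put $\eta_m=\prod_{i=1}^m(1-q^{-i})$. For a type $\be$ in which the integer $t$ has multiplicity $m_t$, define
\begin{equation}\label{eqPi}
\Pi(\be)=\frac{\eta_{N-1}\,\eta_r^{\,r}}{\prod_t\eta_{m_t}}\;q^{-\kappa(\be)},\qquad
\kappa(\be)=\sum_{\substack{i,l\\ e_i<e_l}}\Bigl\lfloor\frac{e_l-e_i-1}{r}\Bigr\rfloor .
\end{equation}
This is a probability distribution on types. It weights a normed lattice by the inverse of its number of automorphisms (Proposition~\ref{propHaar}). We give $\psi\in\cS$ a probability proportional to $1/\#\Aut(\psi)$; the uniform probability gives the same results (Remark~\ref{remWeights}). The \emph{discrepancy} of $\phi$ is
\[
\cD(\phi)=\sup_{\cE}\Bigl|\Pr_{\psi}\bigl(\be(\phi,\psi)\in\cE\bigr)-\Pi(\cE)\Bigr|,
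\]
where $\cE$ runs over all sets of types.

For $r\ge3$, let $n(\phi)$ be the least $\tau$-degree of an element of $\End(\phi)\setminus A$. For $r=2$, let $n(\phi)$ be the minimum of this number and the least $\tau$-degree of an isogeny $\phi^{(\fp)}\to\phi$, where $\phi^{(\fp)}$ is the twist of $\phi$ by the Frobenius of $\F_\fp$. Our main theorem says that $n(\phi)$ is the only obstruction to equidistribution, and that it controls the error from both sides.

\begin{thm}\label{thmA}
There is a constant $C$, depending only on $r$, such that for all $q$, all $\fp$ and all $\phi\in\cS$,
\[
q^{-C(n(\phi)+1)}\le \cD(\phi)\le q^{\,C-n(\phi)/C}.
\]
\end{thm}

For most $\phi$ the number $n(\phi)$ has the order of magnitude of $d$. This gives the following statement about pairs.

\begin{thm}\label{thmB}
There is a constant $C$, depending only on $r$, such that for independent random $\phi,\psi\in\cS$ and every set of types $\cE$,
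\[
\bigl|\Pr(\be(\phi,\psi)\in\cE)-\Pi(\cE)\bigr|\le q^{\,C-d/C}.
\]
Moreover:
\begin{enumerate}
\item Every type with $|e_i-(r-1)d/2|\le d/C-C$ for all $i$ occurs.
\item Up to the same error, the probability that
\[
\dim_{\F_q}\cM_s(\phi,\psi)=\max\Bigl(0,\ r(s+1)-\tfrac{r(r-1)(d-1)}2\Bigr)\quad\text{for all }s\ge0
\]
is $\eta_{N-1}$ if $(r-1)(d-1)$ is even, and $\eta_{N-1}\eta_r/\eta_{r/2}^2$ otherwise.
\end{enumerate}
\end{thm}

Since $e_1\ge0$, the window in (1) cannot be more than linear in $d$. In rank $2$ a direct construction reaches almost to the boundary.

\begin{thm}\label{thmC}
Let $r=2$ and let $q$ be odd. A type with $e_1+e_2\ge 2\log_q(40d)$ occurs if and only if $e_1\ge0$ and $e_4\le d$. If $q\ge(40d)^2$, this criterion holds for all types.
\end{thm}

The case $e_1=0$ concerns endomorphism rings. It shows that the pattern found in two computations in \cite[\S6.2]{MP}, where every permitted multiset appears, always holds for odd $q\ge(40d)^2$. It can fail for small $q$; see Example~\ref{exFail}.

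The constant $C$ comes from a compactness argument and is not explicit. For $r\ge3$ we do not decide which types occur outside the window. The conjecture of \cite{MP} is neither used nor addressed.

\subsection*{Closed orbits in the space of lattices}
For fixed $\phi$, the lattices $\Hom(\phi,\psi)$ are parametrized by a closed orbit of $H=\SL_r(k)\otimes1$ in a noncompact arithmetic quotient of $\SL_N(k)$, where $k=\F_q((T))$. The upper bound in Theorem~\ref{thmA} is an equidistribution theorem with polynomial rate for this orbit. The centralizer of $H$ has positive dimension, and the intermediate groups come in continuous families.

In characteristic $0$, polynomial rates for semisimple orbits are due to Einsiedler, Margulis and Venkatesh \cite{EMV} when the centralizer is finite. Centralizers were allowed by Aka, Einsiedler, Li and Mohammadi \cite{AELM} in a special case, by Wieser \cite{Wi} for real groups, and by Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW} for compact adelic quotients. Closest to our question, Pham \cite{Ph} proved effective equidistribution of the Gross lattices of supersingular elliptic curves and deduced the distribution of their minima. In positive characteristic there are measure classification theorems \cite{EG,MS}, and Mohammadi and Tamam \cite{MT} obtained a polynomial rate for the diagonal subgroup of $\mathbf G\times\mathbf G$. None of these results covers our orbits.

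We follow the outline of \cite{EMV}: a spectral gap provides generic points, nearby generic points provide extra invariance, and the lack of extra invariance has an arithmetic cause. Two devices make this work in every characteristic.

First, we pass to an ultraproduct and then to a residue field $\cK$ in which power-saving errors vanish. Almost invariance becomes invariance under a subgroup of $\SL_N(\cK)$, and the rational functions of negligible height form a subfield of $\cK$. The effective closing lemma then reduces to a form of Borel's density theorem. The field $\cK$ is a variant of Robinson's asymptotic field \cite{LR}; compare also the use of ultraproducts in \cite{BGT}.

Second, we measure the displacement between generic points on a Grassmannian, in the spirit of Margulis and Tomanov \cite{MaT}. The centralizer then does no harm, and we need neither an exponential map nor invariant complements in Lie algebras.

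\subsection*{Organization}
Section~\ref{sLat} constructs the orbit and computes the limiting law. Section~\ref{sDyn} shows that an orbit which fails to equidistribute lies in a proper subgroup of small height. Section~\ref{sProofs} extracts an endomorphism from this subgroup and proves Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sRank2} proves Theorem~\ref{thmC}, and Section~\ref{sEx} contains examples.

\section{Supersingular Drinfeld modules and lattices}\label{sLat}

In this section we translate the problem into homogeneous dynamics. The letter $C$ denotes a positive constant which depends only on $r$ and may change from line to line. As $q\ge2$, numerical factors can be absorbed into $q^C$. After replacing $T$ by $T+1$ if necessary, we assume that $\fp\neq T$.

\subsection{Notation and basic facts}\label{ssFacts}
Let $F=\F_q(T)$, $\cO=\End(\phi)$ and $D=\cO\otimes_AF$. We use the following facts; see \cite{Ge} and \cite[\S\S2--3]{MP}.

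The ring $\cO$ is a maximal order in the division algebra $D$ of degree $r$, which is totally ramified at $\fp$ and $\infty$ and split elsewhere. Every maximal order of $D$ is the endomorphism ring of a member of $\cS$. On $\cO$ we have $\deg_\tau x=\deg_T\Nr(x)$. We write $\deg x$ for $\deg_T\Nr(x)$ on all of $D_\infty$, so that $-\deg$ is the normalized valuation, with residue field $\F_{q^r}$.

The map $\psi\mapsto\Hom(\phi,\psi)$ is a bijection from $\cS$ to the set of right ideal classes of $\cO$, and it respects automorphism groups. An isomorphism from $\Hom(\phi,\psi)$ to a fractional right ideal shifts all degrees by one constant.

The endomorphisms with constant term $0$ form the two-sided prime $\fP$ above $\fp$, and $\cO/\fP$ is commutative. The nonzero elements of $\fP$ are the products $y\tau^d$ with $y\colon\phi^{(\fp)}\to\phi$ an isogeny. In particular they have degree at least $d$. For $r=2$ we have $\fP^2=\fp\cO$, and $\fP^{-1}$ is the dual of $\cO$ under the trace form.

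Finally, Gekeler's mass formula (see \cite{YY}) states that
\begin{equation}\label{eqMass}
\sum_{\psi\in\cS}\frac1{\#\Aut(\psi)}=\frac1{q-1}\prod_{i=1}^{r-1}\frac{q^{di}-1}{q^{i+1}-1}\ \ge\ q^{r(r-1)d/2-C}.
\end{equation}

\subsection{The space of lattices}
Put $k=\F_q((T))$, $\fo=\F_q[[T]]$ and $R=\F_q[T^{-1}]$. From now on $|\cdot|$ is the absolute value of $k$, with $|T|=q^{-1}$, and $\|\cdot\|$ is the maximum norm.

Every $A$-lattice $\La\subset D$ has a basis $w_i$ which is \emph{orthogonal}: the degree of a linear combination is the largest degree of its terms. The numbers $e_i=\deg w_i$ are the minima of $\La$, and each class modulo $r$ contains $r$ of them \cite[\S3.2]{MP}. The vectors $T^{-\lceil e_i/r\rceil}w_i$ form an orthogonal basis of $\La[T^{-1}]$ in which each of the degrees $0,-1,\dots,1-r$ occurs $r$ times.

We use such a basis for $\La=\cO$ to identify $D$ with $F^N$. Then
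\[
R^N=\{x\in\cO[T^{-1}]:\deg x\le0\}.
\]
The group $\widetilde\G$ of degree-preserving automorphisms of the $A[T^{-1}]$-module $\cO[T^{-1}]$ consists of the elements of $\GL_N(R)$ whose reduction modulo $T^{-1}$ preserves a flag with $r$ steps of dimension $r$. Put $\G=\widetilde\G\cap\SL_N(R)$.

For an $\fo$-lattice $L\subset k^N$ put $\La(L)=\cO[T^{-1}]\cap L$. By the above, $\La(L)$ has minima $e_i$ if and only if
\begin{equation}\label{eqRed}
L\in\G\cdot\diag\bigl(T^{\lceil e_i/r\rceil}\bigr)\fo^N,
\end{equation}
where the $e_i$ are listed so that their residues match those of the basis. (One may use $\G$ in place of $\widetilde\G$, because $\widetilde\G$ contains all constant diagonal matrices.) These minima form a type exactly when $L$ has the same volume as $\cO_T=\cO\otimes_A\fo$.

Fix a ring isomorphism $\iota\colon\Mat_r(\fo)\to\cO_T$. Identify $\Mat_r(k)$ with $k^r\otimes k^r=k^N$ so that left multiplication by $h$ is $h\otimes1$. Then $\iota$ is an element of $\GL_N(k)$, and we write
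\[
\iota=T^\sigma g_\phi,\qquad \sigma=\lfloor (r-1)(d+1)/(2r)\rfloor .
\]
Put
\[
G=\SL_N(k),\qquad H=\SL_r(k)\otimes1,\qquad X=\G\backslash g_\phi G .
\]
Let $m_X$ be the $G$-invariant probability measure on $X$. For $x=\G g\in X$, let $\be(x)$ be the type of $\La(T^\sigma g\fo^N)$. The fibres of $\be$ are the orbits of $K_0=\SL_N(\fo)$.

\begin{prop}\label{propHaar}
The image of $m_X$ under $\be$ is $\Pi$.
\end{prop}

\begin{proof}
The fibre over $\be$ has measure proportional to $1/\#\Aut(\be)$, where $\Aut(\be)$ is the isometry group of a lattice of type $\be$. This is the unit group of the algebra of matrices $(a_{li})$ over $A$ with $r\deg_Ta_{li}+e_l\le e_i$. The algebra has dimension
\[
\kappa(\be)+\sum_{i,l}\bigl(\lfloor(e_i-e_l)/r\rfloor+1\bigr)=\kappa(\be)+\tfrac12(N^2+r^3),
\]
since $r^3$ ordered pairs satisfy $e_i\equiv e_l\pmod r$. Its semisimple quotient is $\prod_t\Mat_{m_t}(\F_q)$. Hence
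\[
\#\Aut(\be)=q^{\kappa(\be)+(N^2+r^3)/2}\prod_t\eta_{m_t}.
\]
By Siegel's formula \cite{HN}, the vector bundles on $\mathbb P^1$ of rank $N$ and given degree have total mass $q^{-N^2}/(\eta_N\eta_{N-1})$. Multiplying by $[\GL_N(R):\widetilde\G]=q^{(N^2-r^3)/2}\eta_N/\eta_r^r$ gives
\[
\sum_\be\frac1{\#\Aut(\be)}=\frac{q^{-(N^2+r^3)/2}}{\eta_{N-1}\eta_r^r},
\]
and \eqref{eqPi} follows.
\end{proof}

\subsection{The orbit of \texorpdfstring{$\phi$}{phi}}
Let $D^1$ be the algebraic group of elements of $D$ of reduced norm $1$, acting on $D$ by left multiplication. Then $g_\phi Hg_\phi^{-1}=D^1(k)$. The stabilizer in $H$ of $x_\phi=\G g_\phi$ is the group of norm one elements of $\cO[T^{-1}]$, which is a cocompact lattice. Let $\mu$ be the $H$-invariant probability measure on $x_\phi H$.

\begin{prop}\label{propOrbit}
The image of $\mu$ under $\be$ is the distribution of $\be(\phi,\psi)$.
\end{prop}

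\begin{proof}
The lattice attached to $x_\phi h$ is the right ideal $I_h$ which equals $\iota(h)\cO_T$ at $T$ and $\cO$ elsewhere. Its minima form a type, so it is isometric, without shift, to some $\Hom(\phi,\psi)$.

By strong approximation \cite{Pr} and Eichler's norm theorem, every right ideal of $\cO[T^{-1}]$ is principal, and $\Nr(\cO[T^{-1}]^\times)=\F_q^\times T^\Z$. So the right ideal classes of $\cO$ are the orbits of the group $\{x\in\cO[T^{-1}]^\times:\deg x=0\}$ on the set of ideals $I_h$, and the stabilizers are the groups $\Aut(\psi)$. The elements of norm one have finite index in this group. Hence $\psi$ receives a mass proportional to $1/\#\Aut(\psi)$.
\end{proof}

Let $K_j\subset K_0$ be the principal congruence subgroup of level $T^j$. For probability measures $\mu_1,\mu_2$ on $X$ put
\[
\|\mu_1-\mu_2\|_j=\sup\{|\mu_1(Z)-\mu_2(Z)|: Z\subset X,\ ZK_j=Z\}.
\]
This increases with $j$, and the two propositions give
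\begin{equation}\label{eqDisc}
\cD(\phi)\le\|\mu-m_X\|_0 .
\end{equation}
For $h\ge1$, let $X(h)$ be the set of $x$ with $|e_i(x)-(r-1)d/2|\le h$ for all $i$.

\begin{lem}\label{lemCusp}\hfill
\begin{enumerate}
\item Every point of $X(h)$ is $\G g$ with $\|g^{\pm1}\|\le q^{h+2}$. The set $X(h)$ consists of at most $q^{C(h+j)}$ orbits of $K_j$, each of $m_X$-measure at least $q^{-C(h+j)}$.
\item We have $\mu(X\setminus X(h))\le q^{C-h/r}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eqRed}, \eqref{eqPi} and $[K_0:K_j]\le q^{N^2j}$.

For (2), a point outside $X(h)$ has $e_1\le s:=(r-1)d/2-h/N$. If $0\ne x\in I_h$ has degree at most $s$, then $I_h^{-1}x$ is an integral left ideal whose norm has degree at most $s$, and it determines the class of $I_h$. Comparing place by place, there are no more integral left ideals of a given norm degree than sublattices of $A^r$ of that colength. The generating series of the latter is $\prod_{i=1}^r(1-q^it)^{-1}$. So at most $q^{rs+C}$ classes occur, and \eqref{eqMass} gives the claim.
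\end{proof}

Fix $h_0$, depending only on $r$, with $\mu(X(h_0))\ge9/10$.

\subsection{Mixing}
Let $\fu=\Mat_{(N-r)\times r}=\Mat_r^{r-1}$. Using blocks of sizes $r$ and $N-r$, put
\[
u(\beta)=\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}\quad(\beta\in\fu),\qquad a(t)=\diag(t^{1-r},t,\dots,t)\otimes1,\qquad a=a(T).
\]
Let $P$ be the block upper triangular group. It is the stabilizer of the point $o=k^r\oplus0$ of the Grassmannian of $r$-planes. For $s\ge0$ and $j\ge1$,
\begin{equation}\label{eqConj}
a^{-s}u(\beta)a^s=u(T^{-rs}\beta),\qquad a^{-s}(P\cap K_j)a^s\subset K_j,
\end{equation}
and $a^{\pm s}K_{j+rs}a^{\mp s}\subset K_j$. Put $\epsilon=(1,0,\dots,0)\in\Mat_r^{r-1}$, so that $u_0(t)=u(t\epsilon)$ is a root subgroup of $H$.

If $\cB$ is a coset of a compact subgroup of $\fu(k)$, we write $[xu(\cB)]$ for the image of its uniform probability measure under $\beta\mapsto xu(\beta)$. Right translation of a measure by $g$ is written $\mu g$. Define
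\[
\delta_{j,s}(x)=\bigl\|[xu_0(T^{2j}\fo)]a^s-\mu\bigr\|_j .
\]
This function takes values in $[0,1]$ and is $K_{j+rs}$-invariant.

\begin{lem}\label{lemMix}
Let $j\ge1$ and $s\ge0$.
\begin{enumerate}
\item $\int\delta_{j,s}\,d\mu\le q^{Cj-s/C}$.
\item If $x\in X(j)$ and $s$ is even, then $\|[xu(T^j\fu(\fo))]a^s-m_X\|_j\le q^{Cj-s/C}$.
\end{enumerate}
\end{lem}

\begin{proof}
A unitary representation of $\SL_m(k)$, $m\ge3$, without invariant vectors is tempered on each root subgroup $\SL_2(k)$. This is Howe's argument, and it works in all characteristics. Indeed, by \cite{HM} the subgroup $k^2$ of $\SL_2(k)\ltimes k^2$ has no invariant vectors, and $\SL_2(k)$ is transitive on the nontrivial characters of $k^2$, with amenable stabilizer. We apply this to $L^2_0(m_X)$, and to $L^2_0(\mu)$ if $r\ge3$. If $r=2$, then $L^2_0(\mu)$ is tempered by the Jacquet--Langlands correspondence and Drinfeld's theorem \cite{Dr}. By \cite{CHH}, vectors of level $j$ in a tempered representation satisfy
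\begin{equation}\label{eqDecay}
|\langle gf,f'\rangle|\le q^{3j+C}\|g\|^{-1/2}\|f\|_2\|f'\|_2,\qquad g\in\SL_2(k).
\end{equation}

(1) As $\mu$ is $a$-invariant, we may replace $[xu_0(T^{2j}\fo)]a^s$ by $[xu_0(T^{2j-rs}\fo)]$. By \eqref{eqDecay}, the mass which this measure gives to a $K_j$-orbit $Z$ differs from $\mu(Z)$ by at most $q^{Cj-s/C}$ in $L^2(\mu)$. Summing over the orbits in $X(h)$ gives
\[
\int\delta_{j,s}\,d\mu\le q^{C(h+j)-s/C}+2q^{C-h/r}.
\]
Take for $h$ a small multiple of $s$.

(2) This is Margulis's thickening argument. We have $K_j=u(T^j\fu(\fo))(P\cap K_j)$. By \eqref{eqConj}, the measure in question agrees on $K_j$-invariant sets with the $a^s$-translate of the normalized restriction of $m_X$ to $xK_j$. Now $a^s$ is the product of $\diag(T^{-rs/2},1,\dots,1,T^{rs/2})$ and an element centralizing the $\SL_2$ in the first and last coordinates. So (2) follows from \eqref{eqDecay} and Lemma~\ref{lemCusp}(1).
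\end{proof}

\section{Equidistribution via an asymptotic field}\label{sDyn}

In this section we begin the proof of the upper bound in Theorem~\ref{thmA}. Suppose that it is false. Then for each integer $\nu\ge1$ there are $q$, $\fp$ and $\phi$ with $\cD(\phi)>q^{\nu-n/\nu}$, where $n=n(\phi)$. In particular $n>\nu^2$.

Fix a nonprincipal ultrafilter on the indices $\nu$. Until the end of \S\ref{ssEndo}, all objects are sequences indexed by $\nu$. Assertions about them are made for all $\nu$ in some member of the ultrafilter, and limits are taken along it. The letters $C$ and $c$ denote positive numbers independent of $\nu$. We call a sequence $m\ge0$ \emph{small} if $m/n\to0$. The contradiction will be that $n$ is small.

\subsection{The field \texorpdfstring{$\cK$}{K}}
Let $k^*\supset F^*$ be the ultraproducts of the fields $k\supset F$. Put
\begin{align*}
\cR&=\{x\in k^*:|x|\le q^m\text{ for some small }m\},\\
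\fm&=\{x\in k^*:|x|\le q^{-cn}\text{ for some }c>0\}.
\end{align*}
Then $\cR$ is a valuation ring with maximal ideal $\fm$. Let $\cK=\cR/\fm$, and denote reduction by a bar.

The \emph{height} of an element of $F$ is its number of poles, counted with degrees and multiplicities. The elements of $F^*$ of small height form a field $\cF\subset\cR$, which therefore embeds into $\cK$. A root in $F$ of a monic polynomial has height at most the sum of the heights of the coefficients. Hence $\cF$ is algebraically closed in $F^*$.

The aim of this section is the following proposition.

\begin{prop}\label{propGroup}
After a change of coordinates on $D=F^N$ by an element of $\G$, the following hold.
\begin{enumerate}
\item There is $h\in H$ such that $g_0=g_\phi h$ satisfies $\|g_0^{\pm1}\|\le q^C$.
\item There is a smooth connected $\cF$-subgroup $M\subsetneq\SL_N$, in which $M(\cF)$ is Zariski dense, such that $D^1\subset M$ over $F^*$.
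\end{enumerate}
\end{prop}

For probability measures on $X$ put
\[
J(\mu_1,\mu_2)=\sup\{j\ge0:\|\mu_1-\mu_2\|_j\le q^{-j}\}.
\]
Write $\mu_1\approx\mu_2$ if $J(\mu_1,\mu_2)$ is not small. This is an equivalence relation. By \eqref{eqDisc} we have $J(\mu,m_X)\le n/\nu$, so
\begin{equation}\label{eqNot}
\mu\not\approx m_X .
\end{equation}
Translation by $g\in\SL_N(\cR)$ changes levels by a small amount, so it preserves $\approx$. If $\bar g=1$, then $\mu_1g\approx\mu_1$. Therefore
\[
S=\{\bar g:g\in\SL_N(\cR),\ \mu g\approx\mu\}
\]
is a subgroup of $\SL_N(\cK)$, and it contains $\SL_r(\cK)\otimes1$. Put
\[
B=\{\beta\in\fu(\cK):u(\beta)\in S\}.
\]
This is an additive group containing $\cK\epsilon$.

If $r=2$ and $q$ is even, let $k_0$, $\fo_0$, $\cK_0$ be the subrings of squares in $k$, $\fo$, $\cK$. In all other cases let them be $k$, $\fo$, $\cK$. In either case $T^2$ and $T^r$ lie in $\fo_0$. (The need for subfields in small characteristic is familiar from \cite{MS}.)

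\begin{lem}\label{lemSpace}
The group $B$ is a $\cK_0$-vector space. If it spans $\fu(\cK)$ over $\cK$, then $B=\fu(\cK)$.
\end{lem}

\begin{proof}
If $r\ge3$, then $B$ is stable under $\SL_{r-1}(\cK)$, hence under the ring $\Mat_{r-1}(\cK)$ which this group generates, hence under scalars. If $r=2$, conjugation by $a(t)$ shows that $B$ is stable under squares. Outside characteristic $2$, every scalar is a difference of two squares.

It remains to prove the second assertion when $r=2$ and the characteristic is $2$. Let $b\in B\subset\Mat_2(\cK)$ have nonzero trace. Choose an invertible $b'\in b+\cK$ and put
\[
\lambda=b'^2/\det b'=1+b'\Tr(b)/\det b'.
\]
Then $\det\lambda=1$ and $\Tr\lambda\ne0$, so $\lambda^2=1+\Tr(\lambda)\lambda$ lies in $\cK^\times b+\cK$.

Write $\lambda=h_{11}+h_{12}b$ and $\lambda b=h_{21}+h_{22}b$. The matrix $h=(h_{il})$ has determinant $\det\lambda=1$. The element $u(-b)(h\otimes1)u(b)$ of $S$ is block upper triangular, with diagonal blocks $\lambda$ and $\lambda^{-1}$. Conjugation by it sends the upper unipotent matrix with corner $t\in\cK$ to the one with corner $t\lambda^2$. Conjugating by the Weyl element of $\SL_2$, we get $\cK\lambda^2\subset B$. Thus $\cK b\subset B$.

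If $B$ spans, it contains an element of nonzero trace. Then each element of $B$ is a sum of at most two such elements, so $B$ is a $\cK$-vector space.
\end{proof}

\begin{lem}\label{lemProper}
We have $B\neq\fu(\cK)$.
\end{lem}

\begin{proof}
Suppose that $B=\fu(\cK)$. For each $\nu$ choose $\beta\in\fu(\fo)$ minimizing $J(\mu u(\beta),\mu)$. This minimum is not small, so there is $c>0$ with $J(\mu u(\beta),\mu)\ge cn$ for all $\beta\in\fu(\fo)$. Let $s$ be the even integer $2\lfloor cn/(4r)\rfloor$, and let $j=\lfloor c'n\rfloor$ with $c'\le c/2$. Since $\mu a^s=\mu$, we have $\|\mu u(\beta)a^s-\mu\|_j\le q^{-cn}$. Average over $\beta\in T^j\fu(\fo)$ and apply Lemmas~\ref{lemCusp}(2) and~\ref{lemMix}(2):
\[
\|\mu-m_X\|_j\le q^{-cn}+q^{C-j/r}+q^{Cj-s/C}.
\]
For $c'$ sufficiently close to $0$ this contradicts \eqref{eqNot}.
\end{proof}

Let $\cV$ be the Zariski closure of $u(B)o$ in the Grassmannian over $\cK$. By the two lemmas, $\cK B\neq\fu(\cK)$, so $\cV$ is a proper irreducible subvariety. Its stabilizer $L$ is therefore a proper Zariski closed subgroup of $\SL_N(\cK)$.

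\subsection{Nearby generic points}

\begin{prop}\label{propDrift}
There are a small $m_0$ and a set $Y\subset X$ with $\mu(Y)\ge9/10$, such that $\bar g\in L$ whenever $g\in K_{m_0}$, $x\in Y$ and $xg\in Y$.
\end{prop}

\begin{proof}
Lift a $\cK_0$-basis of $B$ to $\fu(\cR)$, in such a way that the $k_0$-span of the lifts contains $k\epsilon$. Let $\fb$ be the intersection of this span with $\fu(\fo)$. Write $\fu(\fo)=\fb\oplus\fw$ as $\fo_0$-modules.

Independent vectors over the residue field of a valuation ring lift to a basis of a direct summand. So the reductions of the elements of $\fb$ lie in $B$ and span it over $\cK_0$; in particular they are Zariski dense in $\cK B$. For the same reason, no $z\in\fw\setminus T^r\fw$ has $\bar z\in B$. Choosing extremal $\beta$ and $z$ for each $\nu$, as in Lemma~\ref{lemProper}, we obtain $c>0$ and a small integer $j\ge\sqrt n$ such that
\begin{align}
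J(\mu u(\beta),\mu)&\ge cn &&\text{for all }\beta\in\fb,\label{eqInv}\\
\|\mu u(z)-\mu\|_j&>q^{-j} &&\text{for all }z\in\fw\setminus T^r\fw.\label{eqNonInv}
\end{align}

We first construct $Y$. Let $s_1=\lfloor cn/(2r)\rfloor$. A coset $\cB$ of $T^{2j}\fb$ in $\fb$ is a union of cosets of $T^{2j}\fo\epsilon$. So $\|[xu(\cB)]a^s-\mu\|_j$ is at most the average of $\delta_{j,s}(xu(\beta))$ over $\beta\in\cB$. For $s\le s_1$ the function $\delta_{j,s}$ has level at most $cn$. Hence \eqref{eqInv} and Lemma~\ref{lemMix}(1) give
\[
\int\bigl\|[xu(\cB)]a^s-\mu\bigr\|_j\,d\mu(x)\le q^{Cj-s/C}+q^{-cn}.
\]
Let $s_0=C_1j$, with $C_1$ a large constant integer. Let $Y$ be the set of $x$ such that
\begin{equation}\label{eqY}
\bigl\|[xu(\cB)]a^s-\mu\bigr\|_j\le q^{-j-1}\quad\text{for all $\cB$ and all }s_0\le s\le s_1.
\end{equation}
There are at most $q^{Cj}$ cosets $\cB$, so $\mu(Y)\to1$ by Markov's inequality. Put $m_0=rs_0$.

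Now let $g=(g_{il})\in K_{m_0}$ be written in blocks, with $x,xg\in Y$. For $\beta\in\fb$ we have
\[
gu(\beta)=u(g\cdot\beta)\,p,\qquad g\cdot\beta=(g_{21}+g_{22}\beta)(g_{11}+g_{12}\beta)^{-1},\qquad p\in P\cap K_{m_0}.
\]
Write $g\cdot\beta=\beta'+z(\beta)$ with $\beta'\in\fb$ and $z(\beta)\in\fw$. The map $\beta\mapsto g\cdot\beta-\beta$ has values in $T^{m_0}\fu(\fo)$ and is $q^{-m_0}$-Lipschitz. Hence $\beta\mapsto\beta'$ is an isometry of each coset $\cB$ onto itself, and it preserves the uniform measure.

Let $s\le\infty$ be maximal with $z(\fb)\subset T^{rs}\fw$. Then $s\ge s_0$. Suppose that $s\le s_1$. Put $\tilde z=T^{-rs}z$, and choose $\beta_0$ such that $z_0=\tilde z(\beta_0)\notin T^r\fw$.

The function $\det(g_{11}+g_{12}\beta)^2$ has values in $\fo_0^\times$. Its product with $\tilde z$ is a polynomial over $k_0$ of degree at most $2r$, bounded by $1$ on $\fb$. By Lagrange interpolation the coefficients of this polynomial are at most $q^C$, so $\tilde z$ is $q^C$-Lipschitz. Thus $\tilde z\equiv z_0\pmod{T^j}$ on $\cB=\beta_0+T^{2j}\fb$. By \eqref{eqConj}, for $\beta\in\cB$,
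\[
xg\,u(\beta)a^s\in x\,u(\beta')a^s\,u(z_0)K_j .
\]
So $[xgu(\cB)]a^s$ and $[xu(\cB)]a^su(z_0)$ agree on $K_j$-invariant sets. Applying \eqref{eqY} to $x$ and $xg$ gives $\|\mu u(z_0)-\mu\|_j\le2q^{-j-1}\le q^{-j}$. This contradicts \eqref{eqNonInv}.

Therefore $s>s_1$, so $z(\beta)$ reduces to $0$ for every $\beta\in\fb$. This means that $\bar g\,u(\bar\beta)o\in u(B)o$. By Zariski density, $\bar g\cV=\cV$.
\end{proof}

Let $v\colon k\to H$ be one of the $r(r-1)$ root subgroups. For $t\in T^{m_0}\fo$ the sets $Y$ and $Yv(t)$ meet, so $v(\bar t)\in L$. Since $L$ is Zariski closed, we conclude that
\begin{equation}\label{eqHL}
\SL_r(\cK)\otimes1\subset L .
\end{equation}

\subsection{Choice of a base point}
Consider the countably many representations $W$ of $\GL_N$ over $\Z$ obtained as exterior powers of spaces of polynomials of bounded degree on $\Mat_N$. Write $W=W_+\oplus W_0\oplus W_-$ according to the sign of the weights of $a(t)$. Thus $a^{-1}$ expands $W_+$.

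\begin{lem}\label{lemPoint}
There are a constant $C_2$ and a point $x=\G g_0\in Y\cap X(h_0)$ on the orbit $x_\phi H$ with the following properties.
\begin{enumerate}
\item For every root subgroup $v$ and every $m\ge1$, there is $t$ with $q^m<|t|\le q^{C_2m}$ and $xv(t)\in Y\cap xK_m$.
\item $\delta_{j,s}(xu_0(t))\le1/2$ for all $t\in\fo$, $j\ge1$ and $s\ge C_2j$.
\item For every $W$, each vector of $g_0^{-1}W(F)$ is either fixed by $H$ or has a nonzero component in $W_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $v$, $m$ and a $K_m$-orbit in $X(h_0)$. Let $Z$ be the set of points of $Y$ in this orbit for which (1) fails. The translates $Zv(t)$ are disjoint as $t$ runs over representatives of $T^{-C_2m}\fo/T^{-m}\fo$. So $\mu(Z)\le q^{-(C_2-1)m}$. There are at most $q^{Cm}$ orbits, so (1) fails on a set of measure at most $1/10$ if $C_2$ is large.

The same holds for (2) by Lemma~\ref{lemMix}(1), because only $t$ modulo $T^{2j}$ matters.

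For (3), let $y\in g_\phi^{-1}W(F)$, and suppose that $h^{-1}y$ has no component in $W_+$ for a set of $h\in H$ of positive measure. Then this holds for all $h$, so the span of $Hy$ lies in $W_0\oplus W_-$. Since $a$ has determinant $1$ on this span, it acts trivially on it. The conjugates of $a$ generate $H$, so $y$ is fixed by $H$. As there are countably many $y$, (3) holds almost everywhere.
\end{proof}

By Lemma~\ref{lemCusp} we may take $\|g_0^{\pm1}\|\le q^C$. We have $g_0=\gamma_0g_\phi h$ with $\gamma_0\in\G$ and $h\in H$. Changing coordinates on $D$ by $\gamma_0$ preserves $\G$ and $R^N$, and replaces $g_\phi$ by $\gamma_0g_\phi$. So we may assume that $g_0=g_\phi h$. This is Proposition~\ref{propGroup}(1).

Let
\[
\G_0=\bigl\{\gamma\in\SL_N(\cF):\overline{g_0^{-1}\gamma g_0}\in L\bigr\},
\]
and let $M_1$ be its Zariski closure over $\cF$. This is a smooth $\cF$-group. It is not $\SL_N$, because Zariski closure commutes with the field extension $\cK/\cF$.

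By Chevalley's theorem, $M_1$ is the stabilizer of a line $\cF\omega\subset W(\cF)$. The usual proof produces one of the representations $W$ above, and it is independent of $\nu$. From now on constants may depend on $W$. Clearing denominators, we take $\omega\in W(R)$ of small height. Put $y=g_0^{-1}\omega$. Then $y\in W(\cR)$ and $\bar y\ne0$.

\subsection{Proof of Proposition~\ref{propGroup}}
We show first that $H$ fixes $y$ approximately, and then that it fixes $y$ exactly.

\begin{lem}\label{lemBorel}
The vector $\bar y$ is fixed by $\SL_r(\cK)\otimes1$.
\end{lem}

\begin{proof}
Let $v$ be a root subgroup, and write $v(t)y=\sum_it^iy^{(i)}$. Let $e$ be maximal with $\bar y^{(e)}\ne0$, and suppose that $e\ge1$. Comparing coefficients of $t^e$ in $v(t')v(t)\bar y=v(t+t')\bar y$ shows that $v$ fixes $\bar y^{(e)}$. It does not fix $\bar y$, so these two vectors are independent. Choose a small $m_1\ge0$ such that
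\[
\|y^{(i)}\|\le q^{m_1}\ \text{ for all }i,\qquad \|y\wedge y^{(e)}\|\ge q^{-m_1}.
\]

Let $m>\max(m_0,3m_1)$ be small, and take $t$ as in Lemma~\ref{lemPoint}(1). Then $t\in\cR$, and $\gamma g_0v(t)=g_0g$ for some $\gamma\in\G$ and $g\in K_m$ with $xg\in Y$. The entries of $\gamma$ lie in $R\cap\cR$, so they have small height. Moreover $g_0^{-1}\gamma g_0=gv(-t)$ reduces into $L$, by Proposition~\ref{propDrift} and \eqref{eqHL}. So $\gamma\in\G_0$, and $\gamma$ preserves the line of $\omega$. That is,
\[
(-t)^{-e}v(-t)y\ \wedge\ g^{-1}y=0 .
\]
The first factor is within $q^{m_1-m}$ of $y^{(e)}$, and the second is within $q^{m_1-m}$ of $y$. Hence $\|y\wedge y^{(e)}\|\le q^{2m_1-m}<q^{-m_1}$, a contradiction.
\end{proof}

The next lemma takes the place of the linearization method of Dani and Margulis \cite{DM}.

\begin{lem}\label{lemExact}
The vector $y$ is fixed by $H$.
\end{lem}

\begin{proof}
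Let $y_0$ be the component of $y$ in $W_0$, and let $y_+(t)$ be the component of $u_0(-t)y$ in $W_+$. By Lemma~\ref{lemBorel}, the polynomial $u_0(-t)y-y_0$ has coefficients in $W(\fm)$.

Suppose that $y$ is not fixed. Then $y_+(0)\ne0$ by Lemma~\ref{lemPoint}(3). Let $s$ be maximal with $\|a^{-s}y_+(t)\|\le1$ for all $t\in\fo$. This $s$ is finite and not small. For some $t_0\in\fo$, the vector $w=a^{-s}y_+(t_0)$ has norm at least $q^{-C}$.

Choose a small $m_1\ge\sqrt n$ with $\|y\|\le q^{m_1}$, and let $j\ge2m_1$ be small. The polynomial $a^{-s}y_+(t)$ is $q^C$-Lipschitz on $\fo$, so
\begin{equation}\label{eqNear}
a^{-s}u_0(-t)y\equiv y_0+w\pmod{T^j}\qquad\text{for }t\in t_0+T^{2j}\fo .
\end{equation}

For $\xi\in\fo^\times$, let $Z_\xi$ be the set of $\G g\in X$ such that the lattice $g^{-1}W(R)$ meets the ball
\[
y_0+a(\xi)w+T^{j-m_1}W(\fo).
\]
The set $Z_1$ is $K_j$-invariant. By \eqref{eqNear} it contains $xu_0(t_0+T^{2j}\fo)a^s$. So $\mu(Z_1)\ge1/2$ by Lemma~\ref{lemPoint}(2). Since $Z_\xi=Z_1a(\xi)^{-1}$, we get $\mu(Z_\xi\cap X(h_0))\ge2/5$ for all $\xi$.

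For $\xi,\xi'\in1+T\fo$ and $i\ge1$ we have $|\xi^i-\xi'^i|\ge|\xi-\xi'|^i$. As $w\in W_+$ and $\|w\|\ge q^{-C}$, at least $q^{j/C-C}$ of the balls are distinct, hence disjoint. All of them consist of vectors of norm at most $q^{m_1}$. But for $\G g\in X(h_0)$ the lattice $g^{-1}W(R)$ has at most $q^{Cm_1}$ such vectors. Integrating over $X(h_0)$ gives
\[
\tfrac25\,q^{j/C-C}\le q^{Cm_1}.
\]
This is false when $j$ is a large constant multiple of $m_1$.
\end{proof}

Thus $g_0Hg_0^{-1}=D^1(k)$ fixes $\omega$. By Zariski density, $D^1\subset M_1$ over $F^*$. The identity component $M$ of $M_1$ has the properties required in Proposition~\ref{propGroup}(2). \qed

\section{Small endomorphisms and the proofs of the main theorems}\label{sProofs}

We keep the conventions of Section~\ref{sDyn} in the first two subsections.

\subsection{Intermediate groups}
Let $V=F^{*N}$ be the underlying space of the ultraproduct of the algebras $D$. This ultraproduct is a central division algebra over $F^*$. We now let $W$ be $\End(V)$ if $r\ge3$, and the space of alternating forms on $V$ if $r=2$.

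\begin{prop}\label{propInv}
There is an element of $W(\cF)$ which is fixed by $D^1$, and which is nonscalar if $r\ge3$ and nonzero if $r=2$.
\end{prop}

\begin{proof}
Let $\Omega$ be an algebraic closure of $F^*$. Write $V_\Omega=\Omega^r\otimes\Omega^r$, so that $D^1=\SL_r\otimes1$ and the right multiplications form $1\otimes\Mat_r$. Define $u$, $a(t)$, $P$ and $o$ in these coordinates. Let $W_1$ be the largest $M$-stable subspace of $W_\Omega$ on which $D^1$ acts trivially.

\emph{Step 1: $W_1$ is defined over $\cF$.} We have $W_1=\bigcap_{\gamma\in M(\cF)}\gamma W^{D^1}$, so $W_1$ is defined over $F^*$.

Let $W_2$ be the largest $M$-submodule of $W$ over $\overline{\cF}$ all of whose composition factors become trivial $D^1$-modules over $\Omega$. A semisimple group which acts unipotently acts trivially, so $W_2\otimes\Omega\subset W_1$. If the inclusion were strict, the quotient would contain a simple $M$-module over $\Omega$. This module is the base change of a composition factor $U$ of $W$ over $\overline{\cF}$. Then $\Hom_M(U,W/W_2)\ne0$, contrary to the maximality of $W_2$.

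So $W_1$ is also defined over $\overline{\cF}$. Its reduced echelon basis therefore has entries in $\overline{\cF}\cap F^*=\cF$.

\emph{Step 2: the orbit $Mo$.} Put
\[
B_0=\{b\in\Mat_r(\Omega):\mathfrak{sl}_r\otimes b\subset\Lie M\}.
\]
It contains $1$, and it is defined over $F^*$ as a subspace of the algebra of right multiplications. The conjugates of an elementary matrix $E_{il}$, $i\ne l$, span $\mathfrak{sl}_r$. So the root spaces of $\Lie M$ for the diagonal torus of $\SL_r$ are the $E_{il}\otimes B_0$. If $B_0$ were $\Mat_r$, they would generate $\mathfrak{sl}_N$. As $M$ is smooth and proper, $B_0\neq\Mat_r$.

The group $\{\beta\in\fu(\Omega):u(\beta)\in M\}$ is stable under all scalars, by conjugation with $a(t)$. So it is a linear subspace. It then lies in $\Lie M$, and hence in $B_0^{r-1}$. By \cite[Prop.~2.1.8]{CGP}, applied to the cocharacter $a(t)$, the product $(M\cap u(\fu))(M\cap P)$ is dense in $M$. Therefore $Mo$ lies in the closure of $u(B_0^{r-1})o$. Note also that $Mo$ contains $\ell\otimes\Omega^r$ for every line $\ell\subset\Omega^r$.

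\emph{Step 3: the case $r\ge3$.} The identity $[E_{12}\otimes b,E_{23}\otimes b']=E_{13}\otimes bb'$ shows that $B_0$ is a subalgebra. Over $F^*$ it is a proper division subalgebra of a central division algebra. By the double centralizer theorem, a nonscalar $b$ commutes with $B_0$. Then $1\otimes b$ commutes with $u(B_0^{r-1})$ and preserves $o$, so it preserves every subspace in $Mo$.

The endomorphisms which preserve every subspace in $Mo$ form an $M$-stable space. They preserve all the $\ell\otimes\Omega^r$, so they lie in $1\otimes\Mat_r$. Hence they lie in $W_1$, and $W_1$ contains a nonscalar element.

\emph{Step 4: the case $r=2$.} The Pl\"ucker coordinates of $u(b)o$ are, up to sign, $1$, the entries of $b$, and $\det b$. As $B_0\ne\Mat_2$, some nonzero alternating form vanishes on every plane in $Mo$. The forms with this property make up an $M$-stable space. They vanish on all the planes $\ell\otimes\Omega^2$, so the diagonal torus of $\SL_2$ fixes them. Hence $\SL_2$ acts trivially on this space, and $W_1\ne0$.

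In both cases the proposition follows from Step 1.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thmA}}\label{ssEndo}
Clear denominators in the element given by Proposition~\ref{propInv}. It becomes a matrix with entries in $R$ of small height. Recall that $T^\sigma g_0\fo^N=\iota(h)\cO_T$ and $\|g_0^{\pm1}\|\le q^C$.

Let $r\ge3$. The matrix commutes with $D^1$, so it is right multiplication by some $\alpha\in D\setminus F$. It preserves $R^N$, which contains $1$. Thus $\alpha\in\cO[T^{-1}]$ and $\deg\alpha\le0$. For some small $l$, right multiplication by $T^l\alpha$ preserves $g_0\fo^N$, hence also $\iota(h)\cO_T$. So $T^l\alpha\in\cO\setminus A$, and $n\le rl$.

Let $r=2$. A $D^1$-invariant bilinear form is $(x,x')\mapsto\Tr(\alpha\bar xx')$ for some $\alpha\in D$, where the bar is now quaternionic conjugation. Here $\alpha\neq0$. We examine the places in turn.
\begin{itemize}
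\item The form is $R$-valued on $R^4$. At $\infty$ this puts $\alpha$ in the inverse different, so $\deg\alpha\le1$.
\item At the finite places other than $T$, it gives $\alpha\in\fP^{-1}[T^{-1}]$.
\item For some small $l$, the values on $g_0\fo^4$ lie in $T^{-l}\fo$. Since the form is invariant under $\iota(h)$, we get $\Tr(\alpha\cO_T)\subset T^{2\sigma-l}\fo$.
\end{itemize}
So $\fp T^{l-2\sigma}\alpha$ is a nonzero element of $\fP$. As $4\sigma\ge d-2$, its degree is at most
\[
2d+2l-4\sigma+1\le d+2l+3 .
\]
It factors through $\tau^d$, and hence $n\le2l+3$.

In both cases $n$ is small, which is absurd. This proves the upper bound. We now return to ordinary notation. \qed

\subsection{The lower bound in Theorem~\ref{thmA}}\label{ssLower}
There is exactly one type with $e_N-e_1\le r$; we call it \emph{balanced}. Its least entry is $\lfloor(r-1)(d-1)/2\rfloor$. If $(r-1)(d-1)$ is even, it has $r$ values, each of multiplicity $r$. Otherwise it has $r+1$ values, and the two extreme ones have multiplicity $r/2$. For $r=2$ it satisfies $e_1+e_4=d$.

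Let $n=n(\phi)$. Subtract $(N-1)r(n+1)$ from the first entry of the balanced type, and add $r(n+1)$ to each other entry. The resulting type $\be'$ has $\Pi(\be')\ge q^{-C(n+1)}$. It satisfies $e'_2-e'_1>n$, and also $e'_1+e'_4<d-n$ if $r=2$. It suffices to show that $\be'\ne\be(\phi,\psi)$ for every $\psi$.

Let $w_i$ be an orthogonal basis of the ideal $I_h$ isometric to $\Hom(\phi,\psi)$. If $x\in\cO\setminus A$ has degree $n$, then $w_1$ and $w_1x$ are independent, so $e_2\le e_1+n$.

Otherwise $r=2$ and some $x\in\fP$ has degree $d+n$. Since $\bar I_hI_h=\cO$, the elements $\Tr(x\bar w_1w_i)$ lie in $\fp$. They are not all zero. Hence $d\le(d+n+e_1+e_4)/2$, that is, $e_1+e_4\ge d-n$. \qed

\subsection{Most modules have no small endomorphisms}

\begin{prop}\label{propRare}
We have $\Pr_\phi(n(\phi)\le d/C)\le q^{C-d/C}$ for a constant $C$ depending only on $r$.
\end{prop}

\begin{proof}
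We may assume that $d$ is large in terms of $r$. Put $\lambda=\lfloor d/(10r)\rfloor$ and $n=\lfloor\lambda/(10r)\rfloor$, and choose a prime $\ell$ of degree $\lambda$.

If $r=2$ and $q$ is even, we require that $\ell$ divide no derivative $(\fp f)'$ with $0\ne f\in A$ and $\deg_Tf\le n$. These derivatives are nonzero, since $\fp f$ is not a square. So only $Cq^{n+1}$ primes are excluded, and the choice is possible.

The Hecke correspondence $\phi\mapsto\phi/\cC$, with $\cC$ a uniformly random $A/\ell$-line in $\phi[\ell]$, preserves our probability measure on $\cS$. It is thus enough to show, for each fixed $\phi$, that $n(\phi/\cC)\le n$ for a proportion at most $q^{C-\lambda/2}$ of the lines.

The quotient isogeny identifies $\End(\phi/\cC)$ with an order $\cO_\cC\subset D$ such that $\ell\cO_\cC\subset\cO$. We use three observations.
\begin{enumerate}
\item[(a)] The elements of $\cO$ of degree less than $d/2$ generate a field $E\subset D$. Indeed, the commutator of two of them lies in $\fP$ and has degree less than $d$, so it vanishes. (Compare \cite{GL}.)
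\item[(b)] An $\F_q$-subspace of $D$ whose nonzero elements have degree at least $0$ contains at most $q^{r(m+1)}$ elements of degree at most $m$.
\item[(c)] An element $y\in D\setminus(A+\ell\cO)$ lies in $\cO_\cC$ for a proportion at most $rq^{-\lambda}$ of the lines.
\end{enumerate}
To see (c), recall that $\cO/\ell\cO=\End(\phi[\ell])$. If $y\in\cO$, then $\cC$ is an eigenline of the nonscalar operator $y$. If $y\notin\cO$, then $\cC$ lies in the kernel of the nonzero operator $\ell y$.

Suppose that $y\in\cO_\cC\setminus A$ has degree at most $n$. By (a), $\ell y\in E$. So $y$ lies in the integral closure $\cO_E$ of $A$, and (b) leaves at most $q^{r(n+1)}$ possibilities for $y$. An element of $A+\ell\cO$ outside $A$ has degree at least $r\lambda>n$, so (c) applies. Such lines therefore have proportion at most $rq^{r(n+1)-\lambda}$.

For $r=2$ we must also count the lines for which some $y\in\cO_\cC$ has $\Nr y=\fp f$ with $f\ne0$ and $\deg_Tf\le n$. Such a $y$ has trace $0$, because its trace lies in $\fp$ and has degree less than $d$. Moreover $y\notin A+\ell\cO$. Otherwise $\ell$ would divide $\fp f$ if $q$ is odd, and $(\fp f)'$ if $q$ is even. So (c) applies again.

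Fix one such element $y_0$, belonging to any line, and put $z=yy_0/\fp$. Then $\deg z\le2n$, $\Nr z\in A$ and $\ell^2z\in\cO$. By (a), $z\in E$. Hence $z\in\cO_E$, or else $\ell=\fl\bar\fl$ splits in $E$ and $z\in(\fl/\bar\fl)^i$ with $|i|\le2$. By (b) there are at most $5q^{4n+2}$ possibilities for $z$, and hence for $y$. These lines have proportion at most $10q^{4n+2-\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The first assertion follows by averaging Theorem~\ref{thmA} over $\phi$, using Proposition~\ref{propRare}.

A type whose entries are within $h$ of $(r-1)d/2$ has $\Pi(\be)\ge q^{-C(h+1)}$. This exceeds the error term when $h\le d/C'-C'$ with $C'$ large, which proves (1).

The integers $\lfloor(s-e_i)/r\rfloor+1$ have sum $r(s+1)-r(r-1)(d-1)/2$; see \cite[Lem.~3.8]{MP}. By \eqref{eqDim}, the formula in (2) holds at $s$ exactly when no two of them have opposite signs. This happens for all $s$ exactly when $e_N-e_1\le r$. The balanced type has $\kappa=0$, and \eqref{eqPi} gives the stated probabilities.
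\end{proof}

\begin{rem}\label{remWeights}
If $\#\Aut(\psi)>q-1$, then $n(\psi)=0$, and always $\#\Aut(\psi)<q^r$. By Proposition~\ref{propRare}, our measure on $\cS$ is within $q^{C-d/C}$ of the uniform one. Since $n(\phi)\le Cd$, Theorems~\ref{thmA} and~\ref{thmB} also hold for the uniform measure.
\end{rem}

\section{Rank-2 case: realization via complex multiplication}\label{sRank2}

In this section we prove Theorem~\ref{thmC}. The argument does not use Sections~\ref{sDyn} and~\ref{sProofs}. The condition $e_4\le d$ is necessary by \cite[Cor.~3.18]{MP}, and $e_1\ge0$ is clear. So let $\be$ be a type satisfying both, and put
\[
m=e_1+e_2,\qquad f=d-e_4 .
\]
Then $m\le d$, $e_2-e_1=m-2e_1$ and $e_4-e_3=m-2f$. In particular $e_1,f\le m/2$.

If $m=0$, then $\be=(0,0,d,d)$ and $d$ is odd. This type is realized by $\phi_T=\psi_T=t+\tau^2$, where $t$ is the image of $T$ in $\F_\fp$; see \cite[Prop.~6.5]{MP}. It remains to treat the case $q^{m/2}\ge40d$.

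Choose monic primes $\pi$ and $\pi'$ of degrees $e_1$ and $f$, using $1$ when the degree is $0$.

\begin{lem}\label{lemDelta}
There is an irreducible $\Delta\in A$ of degree $m$, with nonsquare leading coefficient, which is a square modulo $\pi$ and $\pi'$ and a nonsquare modulo $\fp$.
\end{lem}

\begin{proof}
Consider the polynomials of degree $m$ with a fixed nonsquare leading coefficient. Sum the von Mangoldt function over them, with the weight $(1-\chi_\fp)(1+\chi_\pi)(1+\chi_{\pi'})$, where the $\chi$ are the quadratic characters. Omit a factor if its modulus is $1$ or is repeated.

The main term is $q^m$. There are at most seven other terms, and each is at most $2dq^{m/2}$ in absolute value by Weil's theorem. Proper prime powers and multiples of $\fp$ contribute at most $16q^{m/2}+4d$. Since $q^{m/2}\ge40d$, some other irreducible polynomial has positive weight.
\end{proof}

Let $E=F(\sqrt\Delta)$ and $\cO_E=A[\sqrt\Delta]$. Neither $\fp$ nor $\infty$ splits in $E$, so $\cO_E$ embeds into a maximal order $\cO$ of $D$. Let $\fa$ and $\fa'$ be ideals of $\cO_E$ of norms $\pi$ and $\pi'$.

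The ideal $\fa$ has a basis $\pi$, $b+\sqrt\Delta$ with $\deg_Tb<e_1$. This basis is orthogonal, so $\fa$ has minima $(2e_1,m)$. Likewise $\fa'$ has minima $(2f,m)$.

Give $D_\infty/E_\infty$ the quotient degree, that is, the least degree in a coset. Sums of minima are then additive for a sublattice and its quotient. The quotient $Q=\cO/\cO_E$ is an invertible left $\cO_E$-module. Any isomorphism between $\cO_E$-lattices of rank one shifts degrees by a constant.

\begin{lem}\label{lemGenus}
The class $[\fa][Q][\fa']^{-1}$ is a square in $\Pic(\cO_E)$.
\end{lem}

\begin{proof}
By genus theory, the class field of $\Pic(\cO_E)/\Pic(\cO_E)^2$ is multiquadratic over $F$. It is unramified outside $\Delta$ and $\infty$, so it lies in $E\F_{q^2}$. The infinite place of $E$ splits in $E\F_{q^2}$ exactly when $m$ is even. Hence every class is a square if $m$ is odd. If $m$ is even, the squares are the classes of ideals whose norm has even degree.

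Let $m$ be even. Then $E_\infty$ is unramified and has the same residue field as $D_\infty$, so all degrees on $D_\infty/E_\infty$ are odd. Thus $Q$ is an ideal $\fq$ with degrees shifted by an odd integer $\rho$. Comparing sums of minima gives
\[
m+2\deg_T\Nr\fq+2\rho=2d-m,
\]
so $\deg_T\Nr\fq\equiv d+1\pmod2$. The norm of $\fa\fq\fa'^{-1}$ therefore has degree congruent to $e_1+e_4+1$. This is even, because $\be$ is a type and $e_1\equiv e_2\pmod2$.
\end{proof}

Choose an ideal $\fc$ with $[\fc]^2=[\fa][Q][\fa']^{-1}$, and put $\La=\fa\fc^{-1}\cO\fc$. This is a right ideal of the maximal order $\fc^{-1}\cO\fc$, of reduced norm $\pi$. After lowering all degrees by $e_1$, its minima have sum $2d$. By \S\ref{ssFacts} it is then isometric to some $\Hom(\phi,\psi)$.

With this normalization, the sublattice $\La\cap E=\fa$ has minima $(e_1,m-e_1)=(e_1,e_2)$. On $D/E$, right multiplication by an element of $E$ equals left multiplication by its conjugate. So $\La/\fa$ has class $[\fa][\fc]^{-2}[Q]=[\fa']$. Its two minima thus have difference $m-2f$ and sum $2d-m$, and they are $(e_3,e_4)$.

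Every element of $E_\infty$ is congruent modulo $\fa$ to one of degree less than $e_2$, and $e_2\le e_3$. Hence an orthogonal basis of $\La/\fa$ lifts to elements of $\La$ of the same degrees. Together with an orthogonal basis of $\fa$, these form an orthogonal basis of $\La$. So $\be(\phi,\psi)=\be$, and Theorem~\ref{thmC} is proved. \qed

\section{Examples}\label{sEx}

We conclude with three illustrations in rank $2$.

\begin{example}
Let $d=2h+1$. By \eqref{eqPi},
\begin{align*}
\Pi(h,h,h+1,h+1)&=\eta_3,\\
\Pi(h-1,h,h+1,h+2)&=q^{-1}(1+q^{-1})^2\eta_3 .
\end{align*}
For $q=3$ and large odd $d$, these two types account for about $57.1\%$ and $33.8\%$ of all pairs. By Theorem~\ref{thmA}, the same proportions appear for each fixed $\phi$ with $n(\phi)$ large.
\end{example}

\begin{example}
If $\phi$ is defined over $\F_\fp$, then $\phi^{(\fp)}=\phi$ and $n(\phi)=0$. By \S\ref{ssLower}, $e_1+e_4\ge d$ for every $\psi$, whether or not $\phi$ has endomorphisms of small degree outside $A$. So the second clause in the definition of $n(\phi)$ is needed. Taking $\psi=\phi$ explains why all the $\F_\fp$-rational classes in the tables of \cite[\S6.2]{MP} have $e_4=d$.
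\end{example}

\begin{example}\label{exFail}
Let $q=3$ and $\fp=T^6+T^5+\dots+T+1$, which is irreducible because $3$ generates $(\Z/7\Z)^\times$. The type $(0,1,5,6)$ satisfies all the constraints of \cite{MP}. If it occurred, then $\psi\cong\phi$, and $\phi$ would have an endomorphism of degree $1$. This endomorphism would generate a subfield $F(\sqrt{c(T-b)})$ of $D$ with $b\in\F_3$ and $c\in\F_3^\times$. But $\fp(b)=1$ for all $b\in\F_3$, so $\fp$ splits in each of these fields, and none of them embeds into $D$. Thus the lower bound on $e_1+e_2$ in Theorem~\ref{thmC} cannot simply be omitted.
\end{example}

\end{document}
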